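\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand\R{\mathbb R}
\newcommand\ak{{\mathbb A}_K}
\newcommand\OO{\mathcal O}
\newcommand\BB{\mathcal B}
\newcommand\EE{\mathcal E}
\newcommand\KK{\mathcal K}
\newcommand\SSS{\mathcal S}
\newcommand\nn{\mathfrak n}
\newcommand\eps{\varepsilon}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\enu[1]{\smallskip\newline\makebox[7mm][l]{\rm(#1)}}

\begin{document}

\title{KMS weights on the C$^*$-algebras of non-\'etale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the KMS weights on the C$^*$-algebra of an arbitrary second countable locally compact Hausdorff groupoid with a Haar system, for the dynamics given by a real cocycle, by measures on a cross-section and fields of KMS weights on the isotropy groups. As applications we determine the KMS states, the traces on crossed products by locally compact groups, and the KMS weights for the adelic $ax+b$ groups.
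\end{abstract}

\maketitle

\section*{Introduction}

Many of the C$^*$-dynamical systems whose equilibrium states are known come from a groupoid $G$ and a cocycle $c\colon G\to\R$. For principal groupoids Renault~\cite[Proposition~II.5.4]{Re1} reduced the KMS condition to a condition on a measure on $G^{(0)}$. Neshveyev~\cite[Theorem~1.3]{N1} showed that for an \'etale groupoid with isotropy one has to add an invariant field of tracial states on the C$^*$-algebras of the isotropy groups. His theorem has since been extended to weights~\cite{CT,Ch}, to Fell bundles~\cite{AS,HH}, to non-Hausdorff groupoids~\cite{NS} and beyond second countability~\cite{N2}. In all of these papers $G$ is \'etale, so they do not cover actions of Lie groups or $p$-adic groups, or indeed any groupoid with non-discrete isotropy. For such groupoids it is known how to construct weights from quasi-invariant or transverse measures~\cite{Ha,Co,AAS} and by induction~\cite{Gr,LN}. In the converse direction, Renault's result allows a general Haar system, but it is confined to principal groupoids and to weights given by measures on~$G$. We are not aware of a classification beyond this case. The aim of this paper is to remove the \'etale assumption from Neshveyev's theorem and from Christensen's version of it for weights~\cite[Theorem~6.3]{Ch}.

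The answer, stated precisely in Theorem~\ref{tmain}, is as follows. Cut the orbits of $G$ into relatively compact cells in a Borel way, and let $Y\subset G^{(0)}$ contain one point of every cell. A KMS weight $\tau_y$ on $C^*(G^y_y)$ induces a weight $\psi_y$ on $C^*(G)$ localized at the cell of $y\in Y$. Then every KMS weight on $C^*(G)$ is an integral $\int_Y\psi_y\,d\mu(y)$ in an essentially unique way, and a densely defined integral of this form is a KMS weight exactly when the field $(\tau_y)_y$ is equivariant up to an explicit Radon--Nikodym factor. No amenability, unimodularity or continuity of the isotropy groups is assumed. In contrast to the \'etale case, the weights $\tau_y$ can be unbounded and non-tracial.

The \'etale proofs begin by restricting a weight $\psi$ to $C_0(G^{(0)})$ and evaluating it on $C_c(G)$. Neither step is available in general. The algebra $C_0(G^{(0)})$ consists only of multipliers, on which $\psi$ is usually infinite. Moreover, already for $G=\R$ the trace given by the measure $e^{s^2}ds$ on the dual group is infinite on $f^**f$ for all nonzero $f\in C_c(G)$. We use instead the von Neumann algebra of the Borel subgroupoid of arrows that stay inside a cell. The main point is that $\psi$ is automatically semifinite on this algebra, which we prove by passing to the continuous core. As in the \'etale case, where $\mu$ has to be a Radon measure, local finiteness remains a condition on the data. We make it explicit for states, for essentially principal groupoids, and for extremal traces of abelian group actions. Twists and non-Hausdorff groupoids are not considered.

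The paper has three sections. The general results are proved in Section~\ref{s1}. They include the description of KMS states, which turn out to live on the discrete orbits. In Section~\ref{s2} we specialize to traces on crossed products by locally compact groups. In Section~\ref{s3} we work out the action of the ideles of a number field on its adeles.

\bigskip

\section{KMS weights on groupoid C$^*$-algebras}\label{s1}

Throughout, $G$ is a second countable locally compact Hausdorff groupoid with unit space $X$ and Haar system $\{\lambda^x\}_{x\in X}$. We write $G^x=r^{-1}(x)$, $G_x=s^{-1}(x)$ and $G^z_x=G^z\cap G_x$. Let $\lambda_x$ be the image of $\lambda^x$ under inversion, so that right multiplication by $g$ carries $\lambda_{r(g)}$ to $\lambda_{s(g)}$. Let $A=C^*(G)$ be the full C$^*$-completion of $C_c(G)$, with
$$
(f_1*f_2)(g)=\int f_1(h)f_2(h^{-1}g)\,d\lambda^{r(g)}(h),\qquad f^*(g)=\overline{f(g^{-1})}.
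$$
A $\sigma$-finite measure $\nu$ on $X$ is quasi-invariant if $\nu_r=\int\lambda^xd\nu(x)$ and $\nu_s=\int\lambda_xd\nu(x)$ are equivalent, and then $d\nu_r/d\nu_s$ is its Radon--Nikodym cocycle. We fix $\beta\in\R$ and a continuous homomorphism $c\colon G\to\R$. The latter defines the dynamics $\sigma_t(f)=e^{itc}f$ on $A$ and $\sigma_t(u_g)=e^{itc(g)}u_g$ on $C^*(G^x_x)$, where the $u_g$ are the canonical unitary multipliers.

\smallskip

Let $C$ be a separable C$^*$-algebra with a dynamics $\sigma$. We abbreviate $\sigma_{-i\beta/2}(a)$ to $\hat a$. A \emph{KMS weight} is a densely defined lower semicontinuous $\sigma$-invariant weight $\kappa$ such that $\kappa(a^*a)=\kappa(\hat a\hat a^*)$ whenever $\hat a$ is defined. Put $\nn_\kappa=\{a:\kappa(a^*a)<\infty\}$. The following facts are standard, see~\cite{Ku}. The Gaussian averages
\begin{equation}\label{egauss}
\sqrt{\eps/\pi}\int_\R e^{-\eps t^2}\sigma_t(a)\,dt\qquad(\eps>0)
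\end{equation}
are analytic, and they lie in $\nn_\kappa$ if $a$ does. Consequently there is a countable set of analytic elements $a\in\nn_\kappa$ for which the elements $\hat a$ are dense in $C$. If $e$ is an analytic element or an invariant multiplier, then
\begin{equation}\label{eright}
\kappa(e^*te)\le\|\hat e\|^2\kappa(t)\ \ \text{for}\ \ t\in C_+.
\end{equation}
This inequality does not need $\kappa$ to be densely defined, so even without that assumption the closure of $\nn_\kappa$ is a two-sided ideal. Finally, for $a\in\nn_\kappa$ the functional $\kappa(a^*\cdot a)$ on $M(C)$ has, by lower semicontinuity, the same norm as its restriction to $C$. Hence it is strictly continuous on bounded sets.

We will use the induction theorem of Laca and Neshveyev~\cite[Theorem~3.2]{LN}. Let $E$ be a full Hilbert $C$-module, with a strongly continuous group of isometries $U_t$ such that $\langle U_t\xi,U_t\eta\rangle=\sigma_t(\langle\xi,\eta\rangle)$. Equip $\KK(E)$ with the dynamics $\Ad U_t$. Then for every KMS weight $\tau$ on $C$ there is a unique KMS weight $\Ind\tau$ on $\KK(E)$ such that
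\begin{equation}\label{eind}
(\Ind\tau)(|\xi\rangle\langle\xi|)=\tau(\langle U_{i\beta/2}\xi,U_{i\beta/2}\xi\rangle)
\end{equation}
for $\xi$ in the domain of $U_{i\beta/2}$, and $\tau\mapsto\Ind\tau$ is a bijection between the KMS weights on $C$ and on $\KK(E)$. If $P$ is a projection commuting with $U$ and $PE$ is full, then by uniqueness the restriction of $\Ind\tau$ to $\KK(PE)$ is the weight induced through $PE$.

\smallskip

Next we cut the orbits into cells. Let $X'\subset X$ be a Borel set and $\gamma\colon X'\to G$ a Borel map with $r(\gamma(x))=x$. Put
$$
p=s\circ\gamma,\qquad Y=\{y\in X':\gamma(y)=y\},\qquad X_y=p^{-1}(y).
$$
We call $\gamma$ a \emph{cross-section}, with \emph{cells} $X_y$, if
\enu{a} $p(X')=Y$, and $\lambda_x(r^{-1}(X\setminus X'))=0$ for all $x\in X$;
\enu{b} $\gamma(X_y)$ is relatively compact and $\lambda_y(r^{-1}(X_y))>0$ for all $y\in Y$;
\enu{c} for all $x\in X$ and compact $C\subset G_x$, the set $r(C)$ meets only finitely many cells;
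\enu{d} there are a countable Borel partition $(Y_j)_j$ of $Y$ and open sets $V_j\subset G$ containing $p^{-1}(Y_j)$ such that $p(r(g))=p(s(g))$ whenever $g\in V_j$ and $r(g),s(g)\in p^{-1}(Y_j)$.

\smallskip\noindent
If $G$ is \'etale, the identity map of $X$ is a cross-section. In general, write $Cx=r(C\cap G_x)$ for $C\subset G$, and let $X_0$ be the set of points $x$ such that $Cx$ is finite for all compact $C$. Equivalently, $G_x/G^x_x$ is discrete. The set $X_0$ is invariant. It is Borel, since $x\mapsto Cx$ is upper semicontinuous for compact $C$.

The next lemma is a variant of the theorems of Kechris~\cite{Ke1} and Ramsay~\cite{Ra} on lacunary sections, and its proof follows their method. We need three selection theorems, see \cite[12.13, 18.18 and 18.7]{Ke2}. A point can be chosen in a nonempty compact set as a Borel function of the set. A Borel set with compact sections has Borel projection and a Borel uniformization. A Borel set whose sections have positive measure, for a Borel family of probability measures, has a Borel uniformization.

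\begin{lemma}\label{lsection}
There exists a cross-section such that $\gamma(x)=x$ for all $x\in X_0$.
\end{lemma}

\bp Fix a metric $d$ on $X$. For a symmetric relatively compact open set $V\subset G$ put $K=\overline V\cup\overline V\,\overline V$ and
$$
Z(V,n)=\{x\in X\cap V:\text{every }x'\in Kx\text{ with }d(x,x')\le1/n\text{ lies in }Vx\},\qquad Z(V,0)=\emptyset.
$$
The set $Kx\setminus Vx$ is compact, being the range of $(K\cap G_x)\setminus(V\cap G_x)G^x_x$. So the Borel set of pairs $(x,x')$ with $x'\in Kx\setminus Vx$ and $d(x,x')\le1/n$ has compact sections, and therefore $Z(V,n)$ is Borel.

We claim that if $C\subset G_x$ is compact and $r(C)\subset V$, then $r(C)\subset Z(V,n)$ for some $n$. Otherwise there are $k_n\in C$ and $g_n\in K\cap G_{r(k_n)}$ with $d(r(g_n),r(k_n))\le1/n$ and $r(g_n)\notin Vr(k_n)$. Along a subsequence, $k_n\to k$ and $g_n\to g$ with $r(g)=s(g)=r(k)$. The arrows $g_nk_n(k^{-1}g^{-1}k)k_n^{-1}$ go from $r(k_n)$ to $r(g_n)$ and converge to $r(k)\in V$, which is a contradiction.

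Take a locally finite partition of $X$ into relatively compact Borel sets $W$, and for each of them choose $V\supset\overline W$ as above. Cut every set $W\cap Z(V,n)\setminus Z(V,n-1)$ into finitely many Borel sets of diameter at most $1/n$. By the claim we get a countable partition $(Z_j)_j$ of $X$ such that $r(C)$ meets only finitely many $Z_j$ for every compact $C\subset G_x$. Let $V_j$ and $K_j$ be the sets used to construct~$Z_j$. For $x\in Z_j$ the set
$$
C(x)=K_jx\cap\overline{Z_j}=V_jx\cap\overline{Z_j}
$$
is compact and contains $x$. For $x,x'\in Z_j$ the two expressions show that $C(x)=C(x')$ if $x'\in V_jx$, and $C(x)\cap C(x')=\emptyset$ otherwise. The map $x\mapsto C(x)$ is upper semicontinuous. Selecting a point in $C(x)$ we get a Borel map $e_j\colon Z_j\to X$ preserving the orbits such that $e_j(x)=e_j(x')$ if and only if $x'\in V_jx$.

If $C\subset G_x$ is compact, then $C\cap r^{-1}(\overline{Z_j})$ is covered by finitely many open sets $U\subset G_x$ with $UU^{-1}\subset V_j$. Hence $r(C)$ meets only finitely many of the fibers of all the maps $e_j$, and an orbit meets only countably many. Let $T_j$ be the Borel set of $t\in X$ with $\lambda_t(r^{-1}(e_j^{-1}(t)))>0$. Uniformizing with respect to probability measures equivalent to $r_*\lambda_t$, we get a Borel map $b_j\colon T_j\to Z_j$ with $e_j\circ b_j=\operatorname{id}$. Put $X'=\bigcup_je_j^{-1}(T_j)$, and $p=b_j\circ e_j$ on $X'\cap Z_j$. Choose $\gamma(x)\in\overline{V_j}\cap G^x_{p(x)}$ in a Borel way, with $\gamma(x)=x$ if $p(x)=x$. Then (a)--(d) hold with $Y_j=Y\cap Z_j$.

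Finally, $X_0\subset X'$ by (a), and the cells in $X_0$ are finite by (b). Redefine $\gamma$ to be the identity on~$X_0$. To retain (d), split $X_0\cap Z_j$ according to the position of a point in its old cell with respect to a Borel linear order on $X$.
\ep

Fix a cross-section $\gamma$, and let $y\in Y$. The image of $\lambda_y|_{r^{-1}(X_y)}$ under $k\mapsto\gamma(r(k))^{-1}k$ is right invariant, so by (b) it is a right Haar measure $m_y$ on $G^y_y$. If we replace $X_y$ by a Borel subset $S$, we get a multiple $\rho_y(S)m_y$ of it. Thus $\rho_y$ is a probability measure on $X_y$, and
\begin{equation}\label{eproduct}
(x,h)\mapsto\gamma(x)h\ \ \text{carries}\ \ \rho_y\times m_y\ \ \text{to}\ \ \lambda_y|_{r^{-1}(X_y)}.
\end{equation}
By construction $m_y$ and $\rho_y$ depend on $y$ in a Borel way. Let $\Delta_y$ be the modular function of $G^y_y$, so that inversion carries $m_y$ to $\Delta_ym_y$. We identify a bounded compactly supported Borel function $F$ on $G^y_y$ with $\int F(h)u_h\Delta_y(h)^{1/2}dm_y(h)\in C^*(G^y_y)$.

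Let $E_y$ be the Hilbert $C^*(G^y_y)$-module that induces representations from $G^y_y$ to $G$, see \cite[Chapter~5]{W}. It is the completion of $C_c(G_y)$, with
$$
(\xi F)(k)=\int\xi(kh^{-1})F(h)\,dm_y(h),\qquad\langle\xi,\eta\rangle(h)=\int\overline{\xi(k)}\eta(kh)\,d\lambda_y(k),
$$
and $A$ acts on it by $(\vartheta_y(f)\xi)(k)=\int f(kl^{-1})\xi(l)\,d\lambda_y(l)$. Put $U_t\xi=e^{itc}\xi$ and $\KK_y=\KK(E_y)$. Then $\vartheta_y\circ\sigma_t=\Ad U_t\circ\vartheta_y$.

Let $\BB$ be the convolution algebra of bounded Borel functions on $G$ with compact support. We say that $F_n\to F$ \emph{boundedly} if the convergence is pointwise and the $F_n$ have a common bound and a common compact support. By the monotone class theorem, every $F\in\BB$ supported in an open set $V$ is obtained from $C_c(V)$ by iterating such limits. On functions supported in a fixed compact subset of $G_y$, the norm of $E_y$ is dominated by a multiple of the $L^2$-norm. It follows that $E_y$ contains the compactly supported $L^2$-functions, that $\vartheta_y$ extends to $\BB$ by the same formula, with $\sup_y\|\vartheta_y(F)\|<\infty$, and that bounded convergence implies strict convergence. Similarly, a bounded Borel function $q$ on $X$ acts on $E_y$ as multiplication by $q\circ r$. Denote by $P_z$ the projection defined by $1_{X_z}$. By (a) and (c) we have $\sum_zP_z=1$ strictly, where $z$ runs through the countably many points of $Y$ in the orbit of $y$. Put
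$$
B_y=P_y\KK_yP_y\ \ \text{and}\ \ \Phi_y(a)=P_y\vartheta_y(a)P_y.
$$

\begin{lemma}\label{lmodule}
We have $P_yE_y\cong L^2(X_y,\rho_y)\otimes C^*(G^y_y)$; in particular, the projection $P_y$ is full. Furthermore,
\enu{i} $\vartheta_y(a)P_y\in\KK_y$ for $a\in A$ and for $a\in\BB$;
\enu{ii} $\vartheta_y(A)P_y$ is dense in $\KK_yP_y$;
\enu{iii} if $y\in Y_j$, then $\Phi_y(C_c(V_j))$ generates $B_y$ as a closed ideal.
\end{lemma}

\bp The isomorphism comes from \eqref{eproduct}. For $F\in\BB$ it turns $\Phi_y(F)$ into the integral operator with the bounded $C^*(G^y_y)$-valued kernel
\begin{equation}\label{ekernel}
(x,x')\mapsto F(\gamma(x)\,\cdot\,\gamma(x')^{-1}).
\end{equation}
This operator is compact, and its norm is at most the $L^2(\rho_y\times\rho_y)$-norm of the kernel. Applying this to $F^**F$ we get (i). We also see that $\vartheta_y(F_n)P_y\to\vartheta_y(F)P_y$ in norm if $F_n\to F$ boundedly. Hence
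\begin{equation}\label{eclosure}
\vartheta_y(F)P_y\in\overline{\vartheta_y(C_c(V))P_y}\ \ \text{if $V$ is open and $F\in\BB$ is supported in $V$.}
\end{equation}
For $\xi,\eta\in C_c(G_y)$ we have $|\xi\rangle\langle\eta|=\vartheta_y(F)$, where $F\in\BB$ vanishes outside $G_yG_y^{-1}$ and $F(kl^{-1})=\int\xi(kh^{-1})\overline{\eta(lh^{-1})}\,dm_y(h)$. Together with \eqref{eclosure} this gives (ii).

For (iii), take $x_0\in X_y$ with $\gamma(x_0)$ in the support of $\gamma_*\rho_y$. As $x_0\in V_j$, there are compact neighborhoods $U\subset G_y$ of $\gamma(x_0)$ and $O\subset G^y_y$ of the unit with $UOU^{-1}\subset V_j$. The set $S=\gamma^{-1}(U)$ has positive $\rho_y$-measure. By \eqref{ekernel} and \eqref{eclosure}, the closure of $\Phi_y(C_c(V_j))$ contains $|1_S\rangle\langle1_S|\otimes F_0$ for all continuous $F_0$ supported in $O$. These $F_0$ include an approximate unit of $C^*(G^y_y)$, so (iii) follows.
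\ep

Given a KMS weight $\tau_y$ on $C^*(G^y_y)$, we put
$$
\kappa_y=\Ind\tau_y\ \ \text{on}\ \ \KK_y\qquad\text{and}\qquad\psi_y=\kappa_y\circ\Phi_y\ \ \text{on}\ \ A.
$$
By Lemma~\ref{lmodule}(ii), $\tau_y=0$ if and only if $\psi_y(a^*a)=0$ for a dense set of $a\in A$. By a \emph{pair} $(\mu,\{\tau_y\}_y)$ we mean a $\sigma$-finite Borel measure $\mu$ on $Y$ and nonzero KMS weights $\tau_y$, given for $\mu$-a.e.~$y$, such that $y\mapsto\psi_y(a)$ is $\mu$-measurable for all $a\in A_+$. We identify it with $(w\mu,\{w(y)^{-1}\tau_y\}_y)$ for every Borel function $w\colon Y\to(0,\infty)$. The pair is \emph{locally finite} if $\int\psi_y(a)\,d\mu(y)<\infty$ for a dense set of $a\in A_+$.

Let $R\subset Y\times Y$ be the orbit equivalence relation. It is Borel and has countable classes. Put $\mu_s=\int\sum_{z:(z,y)\in R}\delta_{(z,y)}\,d\mu(y)$ and let $\mu_r$ be the image of $\mu_s$ under the flip. We say that $\mu$ is \emph{$R$-quasi-invariant} if $\mu_r\sim\mu_s$, and then write $D=d\mu_r/d\mu_s$. For $g\in G^z_y$ let $\alpha_g\colon C^*(G^y_y)\to C^*(G^z_z)$ be the isomorphism given by $u_h\mapsto u_{ghg^{-1}}$.

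\begin{theorem}\label{tmain}
Let $G$ be a second countable locally compact Hausdorff groupoid with a Haar system, $c\colon G\to\R$ a continuous homomorphism, and $\beta\in\R$. For any cross-section, the formula
\begin{equation}\label{emain}
\psi(a)=\int_Y(\Ind\tau_y)(P_y\vartheta_y(a)P_y)\,d\mu(y),\qquad a\in C^*(G)_+,
\end{equation}
defines a bijection between the KMS$_\beta$ weights $\psi$ on $C^*(G)$ and the locally finite pairs $(\mu,\{\tau_y\}_y)$ such that
\enu{i} $\mu$ is $R$-quasi-invariant;
\enu{ii} $\tau_y=D(z,y)\,e^{\beta c(g)}\,\tau_z\circ\alpha_g$ for $\mu$-a.e.~$y$ and all $z\in Y$ and $g\in G^z_y$.
\end{theorem}

If $G$ is \'etale and $Y=X$, the algebras $C^*(G^y_y)$ are unital, so the $\tau_y$ can be normalized to be states. Local finiteness then says that $\mu$ is a Radon measure, and we get \cite[Theorem~1.3]{N1} and \cite[Theorem~6.3]{Ch}.

The proof needs two lemmas on weights.

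\begin{lemma}\label{lunique}
Let $\kappa$ and $\kappa'$ be KMS weights on $C$. Let $\SSS\subset C$ be a set of analytic elements such that the elements $\hat a$, $a\in\SSS$, generate $C$ as a closed ideal. If $\kappa(a^*ta)=\kappa'(a^*ta)$ for all $a\in\SSS$ and $t\in C_+$, then $\kappa=\kappa'$.
\end{lemma}

\bp Consider the cone of $t\in C_+$ such that $\kappa(e^*te)=\kappa'(e^*te)$ for all analytic $e$. It is stable under $t\mapsto e^*te$ for analytic $e$. It contains $\hat a\hat a^*$ for $a\in\SSS$, by the KMS condition for $\sigma_{i\beta/2}(e^*)a$. Hence it is dense in $C_+$. By continuity, $\kappa(e^*te)=\kappa'(e^*te)$ for all $t\in C_+$ and all analytic $e\in\nn_\kappa\cap\nn_{\kappa'}$.

The space $\nn_\kappa\cap\nn_{\kappa'}$ is dense, since by \eqref{eright} it contains the products of analytic elements of $\nn_\kappa$ and~$\nn_{\kappa'}$. Take contractions in it converging strictly to $1$, and let $e_n$ be their averages \eqref{egauss} for a fixed $\eps$. Then $e_n\to1$ strictly and $\|\hat e_n\|\le e^{\eps\beta^2/4}$. Therefore
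$$
\kappa'(t)\le\liminf_n\kappa'(e_n^*te_n)=\liminf_n\kappa(e_n^*te_n)\le e^{\eps\beta^2/2}\kappa(t).
$$
Let $\eps\to0$ and interchange $\kappa$ and $\kappa'$.
\ep

For traces the second lemma is the familiar argument with the Pedersen ideal. We reduce to that case by taking the crossed product by $\R$, a device used for KMS weights in~\cite{KK}.

\begin{lemma}\label{lcore}
Let $\varphi$ be a normal semifinite faithful weight on a von Neumann algebra $M$. Let $B\subset M$ be a $\sigma^\varphi$-invariant C$^*$-subalgebra on which the modular group $\sigma^\varphi$ is pointwise norm continuous. If $B$ lies in the norm closure of $\nn_\varphi$, then $\varphi|_B$ is densely defined.
\end{lemma}

\bp The core $\tilde M=M\rtimes_{\sigma^\varphi}\R$ is generated by $M$ and unitaries $e^{itQ}$ implementing $\sigma^\varphi_t$. Recall from \cite{Haa} and \cite[Chapters~X and~XII]{T} that integration of the dual action gives an operator valued weight $T$ from $\tilde M$ to $M$, and that $\varphi\circ T=\Tr(e^{Q/2}\cdot e^{Q/2})$ for a normal semifinite trace $\Tr$ on $\tilde M$. For $g\in C_c^\infty(\R)$ write $g(s)=\int\check g(t)e^{its}dt$. With a suitable normalization of $T$,
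\begin{equation}\label{eT}
T(g_1(Q)\,b\,g_2(Q)^*)=\int_\R\check g_1(t)\overline{\check g_2(t)}\,\sigma^\varphi_t(b)\,dt\ \ \text{for}\ \ b\in M.
\end{equation}
Fix a real $g\in C_c^\infty(\R)$. If $b\in\nn_\varphi$, then \eqref{eT} for $g_1(s)=g_2(s)=e^{-s/2}g(s)$ gives
$$
\Tr(g(Q)b^*bg(Q))=\|\check g_1\|_2^2\,\varphi(b^*b)<\infty.
$$
Now let $b\in B$. Then $v=g(Q)b^*bg(Q)$ is a norm limit of positive elements of finite trace, so $v_\eps=(v-\eps)_+$ has finite trace for every $\eps>0$. As $Q$ is bounded on a spectral projection supporting~$v_\eps$, it follows that $\varphi(T(v_\eps))<\infty$.

Choose a real $g_0\in C_c^\infty(\R)$ equal to $1$ on the support of $g$. By \eqref{eT} the positive map $T_0=T(g_0(Q)\cdot g_0(Q))$ is bounded, and it sends the closed span of the sets $g_1(Q)Bg_2(Q)$ into $B$. This span is a C$^*$-algebra, namely the image of $B\rtimes\R$, so it contains $v_\eps$. Thus the elements $T(v_\eps)=T_0(v_\eps)$ lie in $B_+$, have finite weight, and converge in norm to
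$$
T_0(v)=\int_\R|\check g(t)|^2\sigma_t^\varphi(b^*b)\,dt.
$$
By dilating and rescaling $g$ we can make this integral arbitrarily close to $b^*b$.
\ep

\bp[Proof of Theorem~\ref{tmain}] We first rewrite condition (ii). Let $y,z\in Y$ and $g\in G^z_y$. A suitable positive multiple $R_g\colon E_y\to E_z$ of the translation $\xi\mapsto\xi(\cdot\,g)$ satisfies $\langle R_g\xi,R_g\eta\rangle=\alpha_g(\langle\xi,\eta\rangle)$. It intertwines the actions of $A$, $\BB$ and of the functions on $X$, and $U_tR_g=e^{-itc(g)}R_gU_t$. In particular, $P_z$ is a full projection on $E_y$. By \eqref{eind},
\begin{equation}\label{etransport}
\kappa_z\circ\Ad R_g=\Ind(e^{\beta c(g)}\tau_z\circ\alpha_g).
\end{equation}
So (ii) says that $\kappa_y=D(z,y)\,\kappa_z\circ\Ad R_g$.

For $b\in A$ define a function on $R$ by
$$
t_b(z,y)=\kappa_y(P_y\vartheta_y(b)^*P_z\vartheta_y(b)P_y).
$$
Since $\vartheta_y(b)P_y$ is compact and $\kappa_y$ is lower semicontinuous, $\sum_zt_b(z,y)=\psi_y(b^*b)$. If $\hat b$ is defined, put $t'_b(z,y)=t_{\hat b^*}(y,z)$. The KMS condition for $\kappa_z$, applied to $P_z\vartheta_z(b)P_y$, gives
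\begin{equation}\label{eflip}
t'_b(z,y)=(\kappa_z\circ\Ad R_g)(P_y\vartheta_y(b)^*P_z\vartheta_y(b)P_y)\ \ \text{for every}\ \ g\in G^z_y.
\end{equation}

If $\psi_y(b^*b)<\infty$ for $\mu$-a.e.~$y$, then $t_b$ is $\mu_s$-measurable. Indeed, the function
$$
y\mapsto\kappa_y(P_y\vartheta_y(b)^*q\,\vartheta_y(b)P_y)
$$
is measurable for $q\in C_b(X)$, hence by strict continuity for all bounded Borel $q$. So $y\mapsto\sum_{z\in S}t_b(z,y)$ is measurable for Borel $S\subset Y$. Fix a refining sequence of finite Borel partitions $\mathcal P_n$ of $Y$ separating the points. Then $t_b(z,y)$ is the limit of these sums over the atoms of $\mathcal P_n$ containing $z$.

\smallskip

\emph{Step 1: sufficiency.} Consider a locally finite pair satisfying (i) and (ii). The weight \eqref{emain} is densely defined and $\sigma$-invariant, and it is lower semicontinuous by Fatou's lemma. Assume $\hat b$ is defined. By \eqref{eflip} and (ii) we have $t_b=Dt'_b$ almost everywhere. If one of the numbers $\psi(b^*b)$ and $\psi(\hat b\hat b^*)$ is finite, then one of the functions $t_b$ and $t_b'$ is measurable, hence both are, and
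$$
\psi(b^*b)=\int_Rt_b\,d\mu_s=\int_Rt'_b\,d\mu_r=\psi(\hat b\hat b^*).
$$
Thus $\psi$ is a KMS weight.

\smallskip

\emph{Step 2: uniqueness.} Suppose two pairs, not necessarily satisfying (i) and (ii), define the same KMS weight $\psi$. Passing to the sum of the two measures and allowing zero weights, we may write them as $(\mu,\{\tau_y\}_y)$ and $(\mu,\{\tilde\tau_y\}_y)$.

Let $b\in\nn_\psi$ be analytic and put $\zeta_y=\vartheta_y(\hat b)P_y$. For a.e.~$y$ the map $S\mapsto\kappa_y(\zeta_y1_S\zeta_y^*)$ is a finite measure on $X$, concentrated on $X_y$ and of mass $\psi_y(b^*b)$. By the KMS condition it integrates $q^2$ to $\psi_y(qb^*bq)$ for real $q\in C_b(X)$. So the $\mu$-integral of these measures is well defined and is determined by $\psi$. Its image under $p$ is $\psi_y(b^*b)\,d\mu(y)$. Therefore $\psi_y(b^*b)=\tilde\psi_y(b^*b)<\infty$ for a.e.~$y$.

Fix a countable set $\SSS\subset\nn_\psi$ of analytic elements $a$ such that the elements $\hat a$ are dense in $A$, and a countable set $\mathcal F\subset C_c(G)$ dense in $A$. Apply the above to $b=a$ and $b=fa$ for $a\in\SSS$ and $f\in\mathcal F$. We find that for a.e.~$y$ and all $\eta=\vartheta_y(a)P_y$, $a\in\SSS$, the bounded functionals $\kappa_y(\eta^*\cdot\eta)$ and $\tilde\kappa_y(\eta^*\cdot\eta)$ agree on $\vartheta_y(A)$. By strict continuity they agree on $\vartheta_y(\BB)$, whose closure contains $\KK_y$ by the proof of Lemma~\ref{lmodule}. The elements $\hat\eta$ are dense in $\KK_yP_y$, so Lemma~\ref{lunique} gives $\kappa_y=\tilde\kappa_y$. Hence $\tau_y=\tilde\tau_y$.

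\smallskip

\emph{Step 3: the GNS representation.} Let $\psi\ne0$ be a KMS weight. Until Step 6 we assume that $\beta\ne0$ or $c=0$. Let $\pi$ be the GNS representation. Its Hilbert space $H$ is separable, as $A$ is. There is a normal semifinite faithful weight $\varphi$ on $M=\pi(A)''$ with $\psi=\varphi\circ\pi$ and $\sigma^\varphi_t\circ\pi=\pi\circ\sigma_{-\beta t}$, see \cite[Theorem~2.3]{Ch}. By Renault's disintegration theorem \cite{Re2}, \cite[Chapter~8]{W}, there are a quasi-invariant probability measure $\nu$ and a Borel unitary action $L$ of $G$ on a Borel field of Hilbert spaces such that $H=\int^\oplus_XH_x\,d\nu(x)$ and
$$
(\pi(f)v,w)=\int_Gf(g)\,(L_gv_{s(g)},w_{r(g)})\,d\nu_0(g),\ \ \text{where}\ \ \nu_0=(d\nu_r/d\nu_s)^{1/2}\nu_s.
$$
Here $\nu$ may be replaced by any equivalent measure. The same formula extends $\pi$ to $\BB$, and bounded convergence implies ultraweak convergence. Hence $\pi(\BB)\subset M$ and $\sigma_t^\varphi(\pi(F))=\pi(e^{-i\beta tc}F)$. The diagonal algebra $L^\infty(X,\nu)$ lies in $M$ and is fixed by $\sigma^\varphi$.

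By (a) and quasi-invariance, $\nu(X')=1$. Put $\mu=p_*\nu$, and let $G_p$ be the Borel subgroupoid of arrows whose range and source lie in the same cell. Its elements are uniquely written as $\gamma(x)h\gamma(x')^{-1}$ with $y\in Y$, $x,x'\in X_y$ and $h\in G^y_y$. By \eqref{eproduct}, for Borel $S\subset X'$ we have
$$
\nu_r(G_p\cap r^{-1}(S))=\int_S\lambda^x(G_p)\,d\nu(x),\qquad\nu_s(G_p\cap r^{-1}(S))=\int_Y\rho_y(S)\,m_y(G^y_y)\,d\mu(y).
$$
Since $\lambda^x(G_p)>0$ on $X'$, it follows that $\nu$ is equivalent to $\int\rho_y\,d\mu(y)$, and we may assume they are equal. Then the restrictions of $\nu_s$, $\nu_r$ and $\nu_0$ to $G_p$ are
$$
\int_Y\rho_y\times\Delta_y^\theta m_y\times\rho_y\,d\mu(y)\ \ \text{for}\ \ \theta=0,\ 1\ \text{and}\ \tfrac12,
$$
respectively. Identify $H_x$ with $H_{p(x)}$ using $L_{\gamma(x)}$, so that $H=\int^\oplus_YL^2(X_y,\rho_y)\otimes H_y\,d\mu(y)$. Let $\pi_y$ be the representation $\operatorname{id}\otimes L|_{G^y_y}$ of $B_y=\KK(L^2(X_y,\rho_y))\otimes C^*(G^y_y)$. Comparing with \eqref{ekernel} we get
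\begin{equation}\label{edecomp}
\pi(F1_{G_p})=\int_Y^\oplus\pi_y(\Phi_y(F))\,d\mu(y)\ \ \text{for}\ \ F\in\BB.
\end{equation}
Let $N\subset M$ be the von Neumann algebra generated by these operators and $L^\infty(Y,\mu)$. It is $\sigma^\varphi$-invariant, and by Lemma~\ref{lmodule}(ii) it equals $\int^\oplus_Y\pi_y(B_y)''\,d\mu(y)$.

\smallskip

\emph{Step 4: construction of the weights $\tau_y$.} Let $q_j$ be the characteristic function of $p^{-1}(Y_j)$. By (d),
$$
q_j\pi(f)q_j=q_j\pi(f1_{G_p})\in N\ \ \text{for}\ \ f\in C_c(V_j).
$$
Let $B\subset N$ be the C$^*$-algebra generated by all these elements. It is $\sigma^\varphi$-invariant, and $\sigma^\varphi$ is pointwise norm continuous on it. The norm closure of $\nn_\varphi$ is a left ideal which contains $\pi(A)$ and is stable under right multiplication by $q_j$. So it contains the generators of $B$ and their adjoints, and hence all of $B$. By Lemma~\ref{lcore} there is a sequence $b_n\in B\cap\nn_\varphi$ dense in $B$.

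The ultraweak closure of $N\cap\nn_\varphi$ is a left ideal in $N$, stable under right multiplication by the analytic elements of $N$. Hence it is $Ne$ for a central projection $e=\int^\oplus e_y\,d\mu(y)$. As it contains $B$, for a.e.~$y\in Y_j$ the central projection $1-e_y$ annihilates $\pi_y(\Phi_y(C_c(V_j)))$. By Lemma~\ref{lmodule}(iii) we get $e=1$. In other words, $\varphi|_N$ is semifinite.

By Takesaki's theorem \cite[Theorem~IX.4.2]{T} there is therefore a normal conditional expectation $\EE\colon M\to N$ with $\varphi\circ\EE=\varphi$. For Borel $S\subset Y$ the projection $q_S=1_{p^{-1}(S)}$ is central in $N$, so $\EE(\pi(F))=\EE(\pi(\sum_{S\in\mathcal P_n}q_SFq_S))$ for $F\in\BB$. These sums converge boundedly to $F1_{G_p}$. Thus
\begin{equation}\label{eexp}
\EE(\pi(F))=\pi(F1_{G_p}).
\end{equation}

We now disintegrate $\varphi|_N$, see \cite[Section~VIII.4]{T}. There are normal semifinite faithful weights $\varphi_y$ on $\pi_y(B_y)''$ such that for $v=\int^\oplus v_y\,d\mu(y)\in N_+$ the function $y\mapsto\varphi_y(v_y)$ is measurable with integral $\varphi(v)$, and $\sigma^\varphi_t(v)=\int^\oplus\sigma_t^{\varphi_y}(v_y)\,d\mu(y)$. Using \eqref{edecomp} for $F\in\mathcal F$ and rational $t$, and then continuity, we get
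$$
\sigma_t^{\varphi_y}\circ\pi_y=\pi_y\circ\Ad U_{-\beta t}\ \ \text{for a.e.}\ y\ \text{and all}\ t.
$$
So $\varphi_y\circ\pi_y$ has all the properties of a KMS weight on $B_y$, except possibly being densely defined. For a.e.~$y\in Y_j$ the components $b_{n,y}$ lie in $\pi_y(B_y)\cap\nn_{\varphi_y}$, and their closure contains $\pi_y(\Phi_y(C_c(V_j)))$. Hence the ideal $\overline{\nn_{\varphi_y\circ\pi_y}}$ contains $\Phi_y(C_c(V_j))$, and by Lemma~\ref{lmodule}(iii) it equals $B_y$.

The induction theorem for $P_yE_y$ now gives KMS weights $\tau_y$ with $\kappa_y|_{B_y}=\varphi_y\circ\pi_y$. Put $\tau_y=0$ on the exceptional null set. Let $\tilde A$ be the completion of $\BB$ in the seminorm $\max\{\|\pi(F)\|,\sup_y\|\vartheta_y(F)\|\}$. The algebra $A$ maps into $\tilde A$, and bounded Borel functions on $X$ are multipliers of $\tilde A$. By \eqref{edecomp}, \eqref{eexp} and continuity, $\EE(\pi(b))=\int^\oplus\pi_y(\Phi_y(b))\,d\mu(y)$ for all $b\in\tilde A$. Consequently
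\begin{equation}\label{eborel}
\varphi(\pi(b))=\int_Y\kappa_y(\Phi_y(b))\,d\mu(y)\ \ \text{for}\ \ b\in\tilde A_+,
\end{equation}
with a measurable integrand. Restricting $\mu$ to the measurable set where $\tau_y\ne0$, we obtain a locally finite pair satisfying \eqref{emain}.

\smallskip

\emph{Step 5: conditions {\rm(i)} and {\rm(ii)}.} Take $\SSS$ and $\mathcal F$ as in Step 2. Let $b\in\tilde A$ be one of the countably many elements $a$ and $(f1_{G_p})a$, with $a\in\SSS$ and $f\in\mathcal F$. In the second case put $\hat b=(\hat f1_{G_p})\hat a$. The definitions of $t_b$ and $t_b'$, identity \eqref{eflip} and the proof of measurability apply to these elements without change. We have $\pi(b)\in\nn_\varphi$ and $\sigma^\varphi_{i/2}(\pi(b))=\pi(\hat b)$. So for Borel $S,S'\subset Y$,
$$
\varphi(q_S\pi(b)^*q_{S'}\pi(b)q_S)=\varphi(q_{S'}\pi(\hat b)q_S\pi(\hat b)^*q_{S'})<\infty.
$$
By \eqref{eborel} this says that the finite measures $t_b\mu_s$ and $t'_b\mu_r$ agree on $S'\times S$. Hence they are equal. Let $d_s$ and $d_r$ be the densities of $\mu_s$ and $\mu_r$ with respect to $\omega=\mu_s+\mu_r$. Then for $\omega$-a.e.~$(z,y)$ we have $d_st_b=d_rt'_b<\infty$ for all our elements $b$, with the convention $0\cdot\infty=0$.

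Fix such a point $(z,y)$ and any $g\in G^z_y$, and consider the KMS weights
$$
\kappa=d_s(z,y)\,\kappa_y\ \ \text{and}\ \ \kappa'=d_r(z,y)\,\kappa_z\circ\Ad R_g
$$
on $\KK_y$. Put $\eta=P_z\vartheta_y(a)P_y$ and $v=P_z\vartheta_y(f)P_z=P_z\vartheta_y(f1_{G_p})$. By \eqref{eflip}, $\kappa$ and $\kappa'$ are finite on $\eta^*\eta$ and agree on $\eta^*v^*v\eta$. By Lemma~\ref{lmodule}(ii) for $z$, the elements $v$ are dense in $P_z\KK_yP_z$. So $\kappa(\eta^*t\eta)=\kappa'(\eta^*t\eta)$ for all positive $t\in\KK_y$. The elements $\hat\eta$ are dense in $P_z\KK_yP_y$, which generates $\KK_y$ as an ideal because both projections are full. By Lemma~\ref{lunique} we get $\kappa=\kappa'$.

Since $\kappa_y\ne0$ for $\mu$-a.e.~$y$, up to $\omega$-null sets we have $\kappa\ne0$ exactly when $d_s>0$, and $\kappa'\ne0$ exactly when $d_r>0$. This proves (i). Then $D=d_r/d_s$, and (ii) follows from \eqref{etransport}.

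\smallskip

\emph{Step 6: $\beta=0$ and $c$ arbitrary.} Applying Steps 3--5 to the zero cocycle, we represent $\psi$ by a field of traces $\tau_y$ satisfying (i) and (ii). Then $\psi=\psi\circ\sigma_t$ is also represented by $(\mu,\{\tau_y\circ\sigma_t\}_y)$. By Step 2, for a.e.~$y$ we have $\tau_y\circ\sigma_t=\tau_y$ for all rational $t$. Lower semicontinuity gives $\tau_y\circ\sigma_t\le\tau_y$ for all real $t$, and hence equality. So the $\tau_y$ are KMS$_0$ weights.
\ep

For states the cross-section can be eliminated. Note that the orbits in $X_0$ are countable, so the definitions of $R$ and $D$ make sense with $X_0$ in place of $Y$.

\begin{theorem}\label{tstates}
The KMS$_\beta$ states on $C^*(G)$ are exactly the functionals
$$
\psi(f)=\int_{X_0}\int_{G^x_x}f(g)\,\tau_x(u_g)\,\Delta_x(g)^{-1/2}\,d\lambda^x(g)\,d\mu(x),\qquad f\in C_c(G),
$$
where $\mu$ is a probability measure on $X_0$, the $\tau_x$ are states on $C^*(G^x_x)$ for which the inner integrals are $\mu$-measurable, and
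\enu{i} $\mu$ is $R$-quasi-invariant, with $D(r(h),x)=e^{-\beta c(h)}$ for a.e.~$x$ and all $h\in G_x$;
\enu{ii} $\tau_x=\tau_{r(h)}\circ\alpha_h$ for a.e.~$x$ and all $h\in G_x$;
\enu{iii} $\tau_x$ is $\sigma$-invariant for a.e.~$x$.

\smallskip\noindent
The state determines $\mu$ and almost every $\tau_x$. In particular, if $X_0=\emptyset$, there are no KMS states.
\end{theorem}

\bp Use the cross-section from Lemma~\ref{lsection}. For $y\in X_0$ we have $X_y=\{y\}$, $B_y=C^*(G^y_y)$ and $\kappa_y|_{B_y}=\tau_y$. So for bounded $\tau_y$ the inner integral above is $\psi_y(f)$.

For any $y\in Y$, the map $\Phi_y$ sends an increasing approximate unit of $A$ to one of $B_y$. Hence for the weight \eqref{emain} monotone convergence gives $\|\psi\|=\int\|\kappa_y|_{B_y}\|\,d\mu(y)$. Suppose $\kappa_y|_{B_y}$ is bounded. Choose an analytic contraction $b\in C^*(G^y_y)$ with $\delta=\tau_y(\sigma_{i\beta/2}(b)^*\sigma_{i\beta/2}(b))>0$. If $v_1,\dots,v_n\in L^2(X_y,\rho_y)$ are orthonormal, then $\sum_i|v_i\otimes b\rangle\langle v_i\otimes b|\le1$, and by \eqref{eind} this element has weight at least $n\delta\inf_{X_y}e^{-\beta c\circ\gamma}$. The infimum is positive by (b). So $n$ is bounded, and $\rho_y$ is concentrated on a finite set.

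Now let $\psi$ be a state. By quasi-invariance, for a.e.~$y$ the last conclusion holds for all $z\in Y$ in the orbit of $y$. Let $U\subset G_y$ be open and relatively compact. By (a) and (c), $\lambda_y|_U$ is concentrated on the closed set $r^{-1}(S)$ for a finite set $S$. As $\lambda_y$ has full support, $r(U)\subset S$. Thus $y\in X_0$.

Therefore $\mu$ is concentrated on $X_0$, and the pair has a unique representative in which the $\tau_y$ are states. Then $\mu$ is a probability measure. Taking norms in Theorem~\ref{tmain}(ii) splits that condition into the present (i) and (ii). Conversely, (i)--(iii) imply that for a.e.~$x$ we have $\beta c=0$ on $G^x_x$ and $\tau_x$ is an invariant tracial state. So $\tau_x$ is a KMS state and Theorem~\ref{tmain} applies.
\ep

Say that a KMS weight is \emph{concentrated} on an invariant Borel set $W\subset X$ if $\mu(Y\setminus W)=0$. By \eqref{eborel} this means that $1_W$ acts as the identity in the GNS representation. Let $X_{\rm fr}$ be the invariant Borel set of points with trivial isotropy. The next result shows that on this set every KMS weight is automatically of the kind considered by Renault.

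\begin{corollary}\label{cfree}
The KMS$_\beta$ weights $\psi$ concentrated on $X_{\rm fr}$ are in bijection with the quasi-invariant Radon measures $\nu$ on $X$ that are concentrated on $X_{\rm fr}$ and have Radon--Nikodym cocycle $e^{-\beta c}$. The bijection is determined by $\psi(f^**f)=\int_G|f|^2d\nu_s$ for $f\in C_c(G)$.
\end{corollary}

\bp For $y\in Y\cap X_{\rm fr}$, $\vartheta_y$ is the regular representation $\ell_y$ on $L^2(G_y,\lambda_y)$, and $\kappa_y$ is a positive multiple of $\Tr(e^{-\beta c/2}\cdot e^{-\beta c/2})$. The multiple is measurable in $y$, as one sees by evaluating $\psi_y$ on the elements $f^**f$, so we may assume it is $1$. Put $\nu=\int_Yr_*(e^{-\beta c}\lambda_y|_{r^{-1}(X_y)})\,d\mu(y)$. Computing Hilbert--Schmidt norms we get, for $f\in C_c(G)$ and for $a\in A$ or $a=1$,
$$
\psi(f^*a^*af)=\int_X\|\ell_x(a)(f|_{G_x})\|^2\,d\nu(x).
$$
The integrand is continuous for $a\in C_c(G)$, hence for all $a\in A$. It can be made positive at any given point with $a\in\nn_\psi$, and then the integral is finite by \eqref{eright}. So $\nu$ is a Radon measure. For $a=1$ we get the stated formula, and the KMS condition becomes $\int|f|^2d\nu_s=\int e^{\beta c}|f|^2d\nu_r$. Thus $d\nu_r/d\nu_s=e^{-\beta c}$. Since $p_*\nu$ determines $\mu$, the map $\psi\mapsto\nu$ is injective.

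Conversely, given $\nu$, the space $C_c(G)\subset L^2(G,\nu_s)$ is a left Hilbert algebra with modular operator $e^{-\beta c}$, see \cite{Ha} and \cite[Section~II.1]{Re1}, and $\sigma$ acts on it by isometric automorphisms. Its canonical weight pulls back to a KMS weight on $A$ with the required properties.
\ep

For amenable groupoids every primitive ideal is induced from an isotropy group~\cite{IW}. For the ideals defined by KMS weights there is a statement of this type that needs no amenability.

\begin{corollary}
For every KMS weight $\psi$ on $C^*(G)$, the ideal $I=\{a:\psi(a^*a)=0\}$ is an intersection of ideals induced from isotropy groups.
\end{corollary}

\bp Let $J_y\subset\KK_y$ be the null ideal of $\kappa_y$. The ideal $I_y=\{a:\vartheta_y(a)\KK_y\subset J_y\}$ is induced from the ideal of $C^*(G^y_y)$ that corresponds to $J_y$ under the Morita equivalence. As $I$ is separable, \eqref{emain} gives $\vartheta_y(I)P_y\subset J_y$ for all $y$ in a conull set $Y'$. By Lemma~\ref{lmodule}(ii) and fullness of $P_y$, it follows that $I\subset I_y$ for $y\in Y'$. The inclusion $\bigcap_{y\in Y'}I_y\subset I$ follows from \eqref{emain} as well.
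\ep

\bigskip

\section{Traces on crossed products by locally compact groups}\label{s2}

Let a second countable locally compact group $\Gamma$ act continuously on a second countable locally compact Hausdorff space $X$, with stabilizers $\Gamma_x$. A trace will mean a densely defined lower semicontinuous tracial weight. Fix a cross-section of the transformation groupoid. For $c=0$, Theorem~\ref{tmain} takes the following form.

\begin{theorem}
Formula \eqref{emain} defines a bijection between the traces on $C_0(X)\rtimes\Gamma$ and the locally finite pairs $(\mu,\{\tau_y\}_y)$, where the $\tau_y$ are traces on $C^*(\Gamma_y)$, such that
\enu{i} $\mu$ is $R$-quasi-invariant;
\enu{ii} $\tau_y=D(gy,y)\,\tau_{gy}\circ\alpha_g$ for $\mu$-a.e.~$y$ and all $g\in\Gamma$ with $gy\in Y$.
\end{theorem}

Here $X_0$ is the set of points with open stabilizer, so only these points contribute to bounded traces.

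\begin{corollary}
The tracial states on $C_0(X)\rtimes\Gamma$ are in bijection with the pairs consisting of a $\Gamma$-invariant probability measure $\mu$ such that $\Gamma_x$ is open for a.e.~$x$, and a $\mu$-measurable field of states $\tau_x$ on $C^*(\Gamma_x)$ with $\tau_x=\tau_{gx}\circ\alpha_g$ for a.e.~$x$ and all $g\in\Gamma$. In particular, if $\Gamma$ is connected, then $C_0(X)\rtimes\Gamma$ has a tracial state if and only if the action has a fixed point.
\end{corollary}

\bp A countable dense subgroup of $\Gamma$ has the same orbits on $X_0$ as $\Gamma$. Hence the condition $D=1$ in Theorem~\ref{tstates} is equivalent to $\Gamma$-invariance of $\mu$.
\ep

For abelian groups we can list the extremal traces, that is, the nonzero traces that dominate only their own multiples. These are the traces whose GNS representation is factorial~\cite[6.7]{D}. For a closed subgroup $H\subset\Gamma$, let $X^H$ be its set of fixed points, and fix a Haar measure on $\Gamma/H$. Given $\chi\in\hat H$, extend it to $\tilde\chi\in\hat\Gamma$ and consider the surjection
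$$
\varrho_{\tilde\chi}\colon C_0(X)\rtimes\Gamma\to C_0(X^H)\rtimes(\Gamma/H),\qquad qu_g\mapsto\tilde\chi(g)\,q|_{X^H}\,u_{gH}.
$$
If $\nu$ is an invariant Radon measure with $\Gamma_x=H$ for $\nu$-a.e.~$x$, Corollary~\ref{cfree} gives a trace $\psi_\nu$ on $C_0(X^H)\rtimes(\Gamma/H)$. It is invariant under the dual action, so $\psi_\nu\circ\varrho_{\tilde\chi}$ does not depend on the extension $\tilde\chi$. For tracial states and discrete groups the following result is in \cite[Section~2]{N1}.

\begin{corollary}
Assume $\Gamma$ is abelian. Consider the triples $(H,\chi,\nu)$, where $H\subset\Gamma$ is a closed subgroup, $\chi\in\hat H$, and $\nu$ is a nonzero ergodic invariant Radon measure with $\Gamma_x=H$ for $\nu$-a.e.~$x$. Then $(H,\chi,\nu)\mapsto\psi_\nu\circ\varrho_{\tilde\chi}$ is a bijection onto the set of extremal traces on $C_0(X)\rtimes\Gamma$.
\end{corollary}

\bp Let $\psi$ be extremal, with GNS representation $\pi$. Invariant Borel subsets of $X$ define central projections, and $x\mapsto\Gamma_x$ is an invariant Borel map into the standard Borel space of closed subgroups. Since $\pi$ is factorial, $\psi$ is concentrated on $\{x:\Gamma_x=H\}$ for a unique $H$. The unitaries $\pi(u_h)$, $h\in H$, are then central, so they are scalars $\chi(h)$. Hence $\pi$ and $\psi$ factor through $\varrho_{\tilde\chi}$. The resulting trace is concentrated on the points with trivial stabilizer in $\Gamma/H$. By Corollary~\ref{cfree} it is $\psi_\nu$ for a unique $\nu$, and $\nu$ is ergodic because $\pi$ is factorial.

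Conversely, let $\nu$ be ergodic. Cutting $\psi_\nu$ by a central projection in its GNS representation gives a trace which, by Corollary~\ref{cfree}, corresponds to an invariant measure dominated by $\nu$. This measure is a multiple of $\nu$, so the projection is a scalar.
\ep

\bigskip

\section{KMS weights on the C$^*$-algebras of adelic $ax+b$ groups}\label{s3}

Let $K$ be a number field, $\ak$ its adele ring and $\ak^*$ its idele group. For a place $v$ write $K_v$ for the completion. If $v$ is finite, let $\OO_v\subset K_v$ be the ring of integers and $q_v$ the order of the residue field. Let $|g|=\prod_v|g_v|_v$ be the norm of an idele. By the Fourier transform, the C$^*$-algebra of the group $\ak\rtimes\ak^*$ is isomorphic to $C_0(\ak)\rtimes\ak^*$, where the action is by multiplication. We consider the dynamics defined by $c(g,x)=-\log|g|$.

The stabilizer of $x$ consists of the ideles $g$ with $g_v=1$ whenever $x_v\ne0$. The nontrivial stabilizers are not discrete, so the groupoid is not equivalent to an \'etale one.

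For $\beta>0$ let $d\nu_{\beta,v}=|x|_v^\beta\,d^*x$ on $K_v$, where $d^*x$ is a Haar measure on $K_v^*$, normalized for finite $v$ by $\nu_{\beta,v}(\OO_v)=1$. Let $\nu_\beta$ be the restricted product of these measures.

\begin{theorem}
For $\beta<0$ there are no nonzero KMS$_\beta$ weights on $C_0(\ak)\rtimes\ak^*$. For $\beta>0$ the KMS$_\beta$ weights are the multiples of the weight defined by $\nu_\beta$, and this weight is unbounded.
\end{theorem}

\bp Let $\beta\ne0$. Apply Theorem~\ref{tmain}(ii) to $z=y$. As $D(y,y)=1$ a.e.\ and the group is abelian, $c$ vanishes on almost every stabilizer. Every nontrivial stabilizer contains some $K_v^*$, on which $c\ne0$. So every KMS$_\beta$ weight is concentrated on $X_{\rm fr}=\{x:x_v\ne0\text{ for all }v\}$. By Corollary~\ref{cfree} it remains to find the Radon measures $\nu$ concentrated on this set such that $\nu(g\,\cdot)=|g|^\beta\nu$ for all ideles $g$.

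This is an easy case of the uniqueness of the zeta distributions~\cite{We}. For a finite set $S$ of places containing the infinite ones, restrict $\nu$ to $\prod_{v\in S}K_v\times\prod_{v\notin S}\OO_v$ and push it forward to $\prod_{v\in S}K_v$. By uniqueness of Haar measure, the resulting Radon measure is $C_S\prod_{v\in S}|x_v|_v^\beta\,d^*x_v$ for a constant $C_S\ge0$. For $\beta<0$ local finiteness at $0$ forces $C_S=0$ for all $S$, so $\nu=0$. For $\beta>0$ our normalization shows that $C_S$ does not depend on $S$, so $\nu$ is a multiple of $\nu_\beta$. Conversely, $\nu_\beta$ has the required properties. The weight is unbounded by Theorem~\ref{tstates}, since $X_{\rm fr}\cap X_0=\emptyset$.
\ep

Since $\nu_{\beta,v}(\OO_v^*)=1-q_v^{-\beta}$, the measure $\nu_\beta$ is concentrated on the single orbit $\ak^*$ for $\beta>1$, while for $0<\beta\le1$ every orbit has measure zero. So in the first range the weight is induced from one point, and in the second the measure $\mu$ on the cross-section has no atoms.

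\end{document}
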